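\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem 1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\G}{\mathbb G}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ctop}{c_{\mathrm{top}}}

\title[The integral Chow ring of $\Mcal_0(\Pro^r,2)$: a short proof]
{A short computation of the integral Chow ring of $\Mcal_0(\Pro^r,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cavalieri and Fulghesu's presentation of the integral
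Chow ring of $\Mcal_0(\Pro^r,2)$, without localization. Their five non-trivial
relations come from five module generators, two on a conic bundle and three on a
$\Pro^2$-bundle. Each of their two generating functions is the pushforward of a
single geometric series.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mcal_0(\Pro^r,d)$ be the stack of degree $d$ maps from smooth curves of
genus zero to $\Pro^r$. Cavalieri and Fulghesu determined its integral Chow ring
for $d$ odd in \cite{CF23}, where the history of the problem can be found, and
for $d=2$ in \cite{CF26}. This note gives a simpler proof of the second result.
The base field is any field of characteristic other than $2$.

\begin{maintheorem}[generating function form, \cite{CF26}]
Give $T,c_2,c_3$ degrees $1,2,3$, and write $\rho_{i,n}$ for the degree $n$ part
of the power series
\begin{align*}
\Rcal_1&=\frac{2}{(1-T)^2+c_2},\\
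\Rcal_2&=\frac{1}{(1-T^2)((1-T^2-c_2)^2+c_2)-c_2^2+(T+c_3)c_3}.
\end{align*}
For every $r\geq 1$, the ring $A^*(\Mcal_0(\Pro^r,2))$ is the quotient of
$\Z[T,c_2,c_3]$ by $2c_3$, $(T^3+c_2T+c_3)^{r+1}$ and the five relations
\begin{equation}\label{eq:five}
\rho_{1,r},\quad \rho_{1,r+1},\quad \rho_{2,2r},\quad
(T^3+c_2T+c_3)\rho_{2,2r-2},\quad \rho_{2,2r+2}.
\end{equation}
\end{maintheorem}

The second form of the theorem uses formal roots, defined by
$\prod_{j=0}^2(z-l_j)=z^3+c_1z^2+c_2z+c_3$. A symmetric polynomial in the $l_j$
is read in $\Z[T,c_2,c_3]$ by expressing it in the $c_i$ and setting $c_1=0$.

\begin{maintheorem}[closed form, \cite{CF26}]
The relations \eqref{eq:five} may be replaced by the following, for $k=0,1,2$:
\[
\alpha^r_{1,k}=\sum_{j=0}^2
\frac{2l_j^{k+1}(T+l_j)^{r+1}}{\prod_{i\neq j}(l_j-l_i)},
\qquad
\alpha^r_{2,k}=\sum_{j=0}^2
\frac{(-l_j)^k\prod_{i\neq j}(T+l_i)^{r+1}}{\prod_{i\neq j}(l_j-l_i)}.
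\]
\end{maintheorem}

A degree two map is a line bundle $L$ of degree two with $r+1$ sections that have
no common zero, so the task is to excise the tuples that do have one. The proof in
\cite{CF26} is arranged so that torus localization can do this. It rewrites the
moduli stack as a $\GL_3$ quotient following \cite{DL21}, extends the construction
over the $\Pro^5$ of all plane conics, and localizes on a two-component envelope.
This gives the closed form. Six series are then summed, and two changes of
generators lead to \eqref{eq:five}.

We keep the division into two cases behind that envelope: the sections share
exactly one zero, or they are all proportional. The other steps can be dropped if
one stays over the stack $\Bcal$ of pairs $(C,L)$. The first case is governed by
the universal curve $\pi\colon\Ccal\to\Bcal$ and the class $\xi=c_1(L)$. The second
is governed by the plane bundle $p\colon\Pro(\pi_*L)\to\Bcal$ and the top Chern
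classes $x,q$ of its tautological sub and quotient bundles. The relations are the
pushforwards of the multiples of $\xi^{r+1}$ and of $q^{r+1}$. The point is that
$\xi$ and $q$ can themselves be taken among the module generators of the two Chow
rings. With the generators $1,\xi$ and $1,x,q$, the relations become
\[
\pi_*(\xi^{r+1}),\quad \pi_*(\xi^{r+2}),\quad p_*(q^{r+1}),\quad
p_*(xq^{r+1}),\quad p_*(q^{r+2}).
\]
This is the list \eqref{eq:five}, term by term, because $xq=T^3+c_2T+c_3$ and
\[
\pi_*\frac1{1-\xi}=\Rcal_1,\qquad p_*\frac1{1-q}=\Rcal_2.
\]
Each of the last two identities is proved by rationalizing the denominator.

The tools are not new. Lemma \ref{lem:exc} is the method used for degeneracy loci
by Pandharipande \cite[Section 1]{PanH}, after Pragacz \cite{Pra}, and the
relations from the plane bundle generate an ideal of the kind Pragacz studied.
Pushforwards of powers of $c_1(L)$ already give the relations with rational
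coefficients in \cite{PanG}. We assume only the definition of equivariant Chow
rings and their values for products of general linear groups \cite{EG,Tot},
together with basic intersection theory \cite{Ful}.

Section \ref{sec:prelim} proves two standard preliminaries. Section \ref{sec:pres}
reduces the theorem to two pushforwards, which are computed in Section
\ref{sec:comp}. Section \ref{sec:closed} deduces the closed form, and Section
\ref{sec:ex} treats $r=1,2$ as examples.

\section{Preliminaries}\label{sec:prelim}

Projective bundles parametrize lines, and pullbacks of classes are left implicit.

\subsection{The Chow ring of an open subset of a vector bundle}

\begin{lemma}\label{lem:exc}
Let $G$ be a linear algebraic group, $F$ a vector bundle on $BG$, and $Z\subset F$
a closed substack. Suppose given finitely many smooth projective morphisms
$p_i\colon X_i\to BG$ and exact sequences of vector bundles
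\[
0\to S_i\to p_i^*F\to Q_i\to 0.
\]
Assume that each projection $S_i\to F$ lands in $Z$, and that for every field $K$,
every $K$-point of $Z$ lifts to a $K$-point of some $S_i$. Then
\[
A^*(F\smallsetminus Z)=A^*(BG)\Big/\sum_i p_{i*}\bigl(\ctop(Q_i)\,A^*(X_i)\bigr).
\]
\end{lemma}

\begin{proof}
In any bounded range of degrees, these Chow groups are defined by base change to a
smooth variety $B$ approximating $BG$. The hypotheses survive base change, so we
work over $B$. Given a subvariety of $Z$, lift its generic point to some $S_i$ and
take the closure. The result maps birationally onto the given subvariety. Hence
the proper pushforward $\bigoplus_i A_*(S_i)\to A_*(Z)$ is onto. By excision,
$A^*(F\smallsetminus Z)$ is the quotient of $A^*(F)=A^*(B)$ by the images of the
groups $A^*(S_i)=A^*(X_i)$.

Inside $p_i^*F$, the subbundle $S_i$ is the zero scheme of a regular section of
$Q_i$. So a class $a\in A^*(X_i)$, viewed on $S_i$, pushes forward to
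$\ctop(Q_i)\,a$ on $p_i^*F$, and from there to $p_{i*}(\ctop(Q_i)\,a)$ on $F$.
\end{proof}

\subsection{The Chow ring of $B(\PGL_2\times\G_m)$}

Let $W$ be the adjoint representation of $\PGL_2$ and $N$ the standard character
of $\G_m$. Put $c_i=c_i(W)$ and $T=c_1(N)$. The next result is due to
Pandharipande \cite{PanH}; see also \cite{Tot,MV}. For completeness we include the
usual proof by quadratic forms, as in \cite{PanH} and \cite[Section 2.3]{CF26}.

\begin{propos}\label{prop:base}
We have $c_1=0$, and $A^*(B(\PGL_2\times\G_m))$ is the ring
\[
R:=\Z[T,c_2,c_3]/(2c_3).
\]
\end{propos}

\begin{proof}
Let $\GL_3=\GL(W)$ act on the space $F$ of symmetric bilinear forms
$W\times W\to\det W$. The non-degenerate forms make up one orbit: over an
algebraically closed field they are all congruent, and a scalar $t$ acts as
multiplication by $t$. The stabilizer of the Killing form $b$ is given by
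$g^tbg=\det(g)b$. This equation forces $\det g=1$, so the stabilizer is
$\SO(b)=\PGL_2$. Thus $B(\PGL_2\times\G_m)$ is the non-degenerate locus in the
vector bundle $F$ over $B(\GL_3\times\G_m)$, a stack with Chow ring
$\Z[T,c_1,c_2,c_3]$.

A degenerate form over any field has a line in its kernel. So Lemma \ref{lem:exc}
applies with $X=\Pro(W)$ and the quotient $W^\vee\otimes\det W\otimes\Ocal(1)$ of
$F$ given by pairing with the tautological line. If $h=c_1(\Ocal(1))$, then
$h^3+c_1h^2+c_2h+c_3=0$, and this quotient has top Chern class
\[
(h+c_1)^3-c_1(h+c_1)^2+c_2(h+c_1)-c_3=c_1(h^2+c_1h+c_2)-2c_3.
\]
This class pushes forward to $c_1$. Modulo $c_1$, its products with $h$ and $h^2$
push forward to $0$ and $-2c_3$. The ideal of relations is therefore $(c_1,2c_3)$.
\end{proof}

\section{A presentation of $\Mcal_0(\Pro^r,2)$ inside a vector bundle}
\label{sec:pres}

Let $\Bcal$ be the stack of smooth proper curves of genus zero with a line bundle
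of degree two, and let $(\pi\colon\Ccal\to\Bcal,L)$ be the universal pair. The
bundle $L\otimes\omega_\pi$ is trivial on the fibers, so
$L=\omega_\pi^{-1}\otimes\pi^*N$ for the line bundle $N=\pi_*(L\otimes\omega_\pi)$.
Giving $L$ is thus the same as giving $N$. Hence $\Bcal=B(\PGL_2\times\G_m)$ and
$A^*(\Bcal)=R$.

Vector fields on $\Pro^1$ form the adjoint representation, so
$\pi_*\omega_\pi^{-1}=W$. The rank three bundle $E:=\pi_*L=W\otimes N$ therefore
has Chern classes
\begin{equation}\label{eq:e}
e_1=3T,\qquad e_2=3T^2+c_2,\qquad e_3=T^3+c_2T+c_3.
\end{equation}
By the universal property of $\Pro^r$,
\[
\Mcal_0(\Pro^r,2)=E^{\oplus(r+1)}\smallsetminus Z,
\]
where $Z$ is the closed locus of tuples of sections with a common zero.

Let $p\colon\Pro(E)\to\Bcal$ be the projection, let $Q=p^*E/\Ocal(-1)$, and set
\[
\xi=c_1(L)\in A^1(\Ccal),\qquad q=c_2(Q)\in A^2(\Pro(E)).
\]

\begin{propos}\label{prop:pres}
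We have $A^*(\Mcal_0(\Pro^r,2))=R/(I_1+I_2)$, where
\[
I_1=\pi_*\bigl(\xi^{r+1}A^*(\Ccal)\bigr),\qquad
I_2=p_*\bigl(q^{r+1}A^*(\Pro(E))\bigr).
\]
\end{propos}

\begin{proof}
Apply Lemma \ref{lem:exc} to $F=E^{\oplus(r+1)}$, using $r+1$ copies of the
surjections $\pi^*E\to L$ on $X_1=\Ccal$ and $p^*E\to Q$ on $X_2=\Pro(E)$. The
kernel $S_1$ consists of tuples vanishing at a chosen point of the curve, and $S_2$
of tuples lying in a chosen line of $E$. Both map to $Z$, since every section of a
line bundle of degree two has a zero.

Let $(C,L,s_0,\dots,s_r)$ be a $K$-point of $Z$. If the $s_i$ lie in a line of the
$K$-vector space $H^0(C,L)$, the point lifts to $S_2$. Otherwise two of the $s_i$
are independent, and they cut out distinct divisors of degree two. The common zero
scheme of the $s_i$ is then non-empty and of degree less than two over $K$. It is
therefore a $K$-point of $C$, which gives a lift to $S_1$.
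\end{proof}

\section{Computation of the relations}\label{sec:comp}

The maps $\pi_*$ and $p_*$ are $R$-linear and lower degrees by one and two
respectively. We apply them term by term to formal series of homogeneous classes.

\subsection{The first component: the universal curve}

\begin{claim}\label{claim:one}
$I_1=(\rho_{1,r},\rho_{1,r+1})$.
\end{claim}

\begin{proof}
Put $H=c_1(\omega_\pi^{-1})$, so that $\xi=T+H$, $\pi_*1=0$ and $\pi_*H=2$. Since
$\PGL_2\times\G_m$ acts transitively on $\Pro^1$, the stack $\Ccal$ is the
classifying stack of the stabilizer $(\G_a\rtimes\G_m)\times\G_m$ of a point. The
map $B\G_m^2\to\Ccal$ is a bundle of affine lines, so it induces an isomorphism of
Chow rings (see also \cite[Lemma 2.3]{MV}). The first $\G_m$ acts with weight
$\pm1$ on the tangent line at the point, and with weights $-1,0,1$ on $W$. Hence
\[
A^*(\Ccal)=\Z[H,T],\qquad H^2=-c_2.
\]
In particular $1,\xi$ generate $A^*(\Ccal)$ as an $R$-module, so $I_1$ is generated
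by $\pi_*(\xi^{r+1})$ and $\pi_*(\xi^{r+2})$. Finally,
\[
\pi_*\frac1{1-\xi}=\pi_*\frac{1-T+H}{(1-T)^2+c_2}=\frac{2}{(1-T)^2+c_2}=\Rcal_1,
\]
which says that $\pi_*(\xi^{n+1})=\rho_{1,n}$ for all $n\geq0$.
\end{proof}

\subsection{The second component: the plane bundle}

\begin{claim}\label{claim:two}
$I_2=(\rho_{2,2r},\,e_3\rho_{2,2r-2},\,\rho_{2,2r+2})$, and $e_3^r\in I_2$.
\end{claim}

\begin{proof}
Put $x=c_1(\Ocal(-1))$. The Whitney formula $(1+x)c(Q)=c(E)$ gives
\begin{equation}\label{eq:q}
q=x^2-e_1x+e_2,\qquad xq=e_3.
\end{equation}
By the projective bundle formula, $1,x,q$ is then an $R$-basis of $A^*(\Pro(E))$,
with $p_*1=p_*x=0$ and $p_*q=1$. So $I_2$ is generated by
\[
p_*(q^{r+1}),\qquad p_*(xq^{r+1})=e_3\,p_*(q^r),\qquad p_*(q^{r+2}),
\]
and it contains $p_*(x^rq^{r+1})=e_3^r\,p_*q=e_3^r$.

Multiplying the first equation of \eqref{eq:q} by $q$ gives
$q^2=e_3x-e_1e_3+e_2q$, whence
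\[
(1-q)(1-e_2+e_3x+q)=1-e_2+e_1e_3-e_3^2=:D.
\]
By \eqref{eq:e} and $2c_3=0$, both $D$ and the denominator of $\Rcal_2$ expand to
\[
(1-T^2)^3-c_2(1-3T^2+2T^4)-c_2^2T^2+c_3T+c_3^2.
\]
Therefore
\[
p_*\frac1{1-q}=\frac{p_*(1-e_2+e_3x+q)}{D}=\frac1D=\Rcal_2,
\]
which says that $p_*(q^{n+1})=\rho_{2,2n}$ for all $n\geq0$.
\end{proof}

\subsection{The presentation of $A^*(\Mcal_0(\Pro^r,2))$}

By Proposition \ref{prop:pres} and Claims \ref{claim:one} and \ref{claim:two}, the
ring $A^*(\Mcal_0(\Pro^r,2))$ is the quotient of $R$ by the relations
\eqref{eq:five}. Adding the relation $e_3^{r+1}=(T^3+c_2T+c_3)^{r+1}$ changes
nothing, since already $e_3^r\in I_2$. This proves the generating function form of
Theorem 1. \qed

\section{Proof of the closed form of Theorem 1}\label{sec:closed}

Put $y=x-T$. The classes $H^k$ and $(-y)^k$, for $k=0,1,2$, generate the
$R$-modules $A^*(\Ccal)$ and $A^*(\Pro(E))$ respectively. So it suffices to show
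that, in $R$,
\begin{equation}\label{eq:alpha}
\alpha^r_{1,k}=\pi_*(H^k\xi^{r+1}),\qquad \alpha^r_{2,k}=p_*((-y)^kq^{r+1}).
\end{equation}

For a polynomial $f(z)$, let $\lambda(f)$ be the coefficient of $z^2$ in its
remainder modulo $P(z)=\prod_j(z-l_j)$. Lagrange interpolation gives
\[
\lambda(f)=\sum_{j=0}^2\frac{f(l_j)}{\prod_{i\neq j}(l_j-l_i)}.
\]
Moreover $\prod_{i\neq j}(T+l_i)=g(l_j)$ for $g(z)=(z+c_1)(z-T)+T^2+c_2$. Thus, in
$\Z[T,c_1,c_2,c_3]$,
\[
\alpha^r_{1,k}=\lambda\bigl(2z^{k+1}(T+z)^{r+1}\bigr),\qquad
\alpha^r_{2,k}=\lambda\bigl((-z)^kg(z)^{r+1}\bigr).
\]
Division by a monic polynomial commutes with change of coefficient ring. We may
therefore evaluate these expressions over $R$, where $P=z^3+c_2z+c_3$ and
$g=z^2-Tz+T^2+c_2$.

Write $f\in R[z]$ as $(z^2+c_2)u(z)+a+bz$ with $a,b\in R$. Since $2c_3=0$, we have
$2zf=2uP+2az+2bz^2$, and so $\lambda(2zf)=2b=\pi_*f(H)$. Taking
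$f=z^k(T+z)^{r+1}$ gives the first equality in \eqref{eq:alpha}.

Equations \eqref{eq:e} and \eqref{eq:q} give $g(y)=q$ and $P(y)=xq-e_3+2c_3=0$.
Since $p_*1=p_*y=0$ and $p_*(y^2)=1$, it follows that $\lambda(f)=p_*f(y)$ for all
$f\in R[z]$. Taking $f=(-z)^kg^{r+1}$ gives the second equality. \qed

\section{Low dimensional examples}\label{sec:ex}

Expanding $1/D$ gives $\rho_{2,0}=1$ and
\[
\rho_{2,2}=e_2,\qquad \rho_{2,4}=e_2^2-e_1e_3,\qquad
\rho_{2,6}=e_2^3-2e_1e_2e_3+e_3^2.
\]

For $r=1$ we get $I_1=(4T,\,6T^2-2c_2)$ and $I_2=(e_2,e_3)$. The second ideal
eliminates $c_2=-3T^2$ and $c_3=2T^3$, leaving
\[
A^*(\Mcal_0(\Pro^1,2))=\Z[T]/(4T).
\]
For $r=2$ we get
\[
A^*(\Mcal_0(\Pro^2,2))=
R/(6T^2-2c_2,\ 8T^3-8c_2T,\ e_2^2-e_1e_3,\ e_2e_3,\ e_3^2).
\]
After the substitution \eqref{eq:e}, both agree with \cite[Table 1]{CF26}.

\end{document}
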